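\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\aYD}{\mathit{aYD}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\btau}{\bar\tau}
\newcommand{\bpi}{\bar\pi}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A direct proof of localization for braided Hopf-cyclic coefficients}
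\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a Hopf algebra in a rigid braided category $\Bc$, and let $\Cc$ be its category of modules. Shapiro's localization theorem identifies the Hochschild homology category $\HH(\Cc)$ with the anti-Yetter-Drinfeld modules with coefficients in $\HH(\Bc)$, compatibly with stability. We prove it directly from the Yoneda lemma and the Hopf algebra axioms. The main observation is that the anti-Yetter-Drinfeld condition expresses the $H$-linearity of a single map.
\end{abstract}

\medskip
{\it Mathematics Subject Classification:} 16T05, 18M15, 19D55.

\tableofcontents

\section{Introduction}

Hopf-cyclic cohomology goes back to Connes and Moscovici \cite{CM}. Its coefficients are the stable anti-Yetter-Drinfeld modules \cite{HKRS,JS} and their contramodule counterparts \cite{Br}. These were first defined by formulas, and were later recognized as objects of a twisted center of the category of modules \cite{HKS,KS}. Such a center exists for any rigid category $\Cc$. It is denoted by $\HH(\Cc)$, and its identity functor has a canonical automorphism $\varsigma$. The objects with $\varsigma=1$ form the cyclic homology category $\mathit{HC}(\Cc)$.

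For a Hopf algebra $H$ in a braided category $\Bc$, coefficients were first considered by Khalkhali and Pourkia \cite{KP}. Shapiro \cite{Sh} found that all of $\HH(\Cc)$ is captured if $H$ and its dual are made to act on objects of $\HH(\Bc)$. His main result \cite[Theorem 1.2]{Sh} is the following; the terms are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra in a rigid braided category $\Bc$, and let $\Cc$ be the category of left $H$-modules in $\Bc$. There is an isomorphism of categories
$$\aYD^H_{\HH(\Bc)}\simeq \HH(\Cc)$$
that carries $\varsigma^H$ to $\varsigma$.
\end{theorem}

The proof in \cite{Sh} constructs a cyclic diagram of categories and describes its limit by a monad. A trace on the free modules of this monad, together with a left adjoint of $\HH(\Bc)\to\Bc$, gives a functor in one direction. An inverse is then built by string diagram calculations. It is remarked there that a direct proof would be considerably harder.

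We give a short direct proof. An anti-center structure on $M$ is a rule that turns maps $X\ot V\to M$ into maps $V\ot X\to M$. We apply this rule to \emph{all} maps in $\Bc$, and only afterwards ask that it preserve the $H$-linear ones. The theorem then splits into two statements.
\begin{itemize}
\item Such a rule is the same as a ${}^*H$-module in $\HH(\Bc)$. No action of $H$ on $M$ is involved here.
\item The rule preserves $H$-linearity if and only if it does so for trivial $V$ and for $V=H$. The first case says that $H$ acts in $\HH(\Bc)$. The second can be tested on one universal map, and for that map it is the anti-Yetter-Drinfeld condition.
\end{itemize}
Each statement is an equivalence, so the two directions of the theorem are proved together.

Several ideas are borrowed. The description of $\HH$ by such rules is the theory of contratraces of \cite{HKS,KS}. For $\Bc=\mathrm{Vec}$ the theorem is essentially \cite[Proposition 3.3]{KS}, and Proposition \ref{extend} below is a braided form of the contramodule argument given there. Reading off the coefficient data from the trivial and regular modules, and recovering the anti-center structure from them, is one half of the proof in \cite[Section 4.6]{Sh}. The analogous theorem for the Drinfeld center is due to Brugui\`eres and Virelizier \cite{BV}. The automatic invertibility in Lemma \ref{yoneda} is familiar for lax centers of rigid categories \cite{DPS}. What we add is the two-step argument above, which replaces the cyclic diagram, the monad, the trace and the separate diagrammatic proof of compatibility.

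\subsection{Conventions}
Monoidal categories are taken to be strict, and canonical isomorphisms between duals are suppressed. For objects we write $XY=X\ot Y$ and $H^2=H\ot H$; for morphisms, $fg$ is the composite. The unit object is $\one$ and identity maps are $1$. The braiding of $\Bc$ is $\tau$, and $\btau_{X,Y}=(\tau_{Y,X})^{-1}$. The symbol $\Hom$ always refers to $\Bc$, and \emph{linear} means $H$-linear. No ground field is needed, and no limits or colimits are assumed to exist.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the definitions. Section \ref{sec:rot} rewrites them in terms of the rules above, which we call rotations. Theorem \ref{main} is proved in Section \ref{sec:loc}. Section \ref{sec:taft}, which is not part of the proof, compares our formulas with those of \cite{Sh} for Taft algebras.

No result of \cite{Sh} is used. In particular we do not need the separate identification of $\aYD^H_{\HH(\Bc)}$ with a limit of categories \cite[Theorem 4.24]{Sh}, through which Theorem \ref{main} is restated as \cite[Theorem 4.42]{Sh}.

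\section{Some preliminaries}\label{sec:prelim}

\subsection{Modules over a braided Hopf algebra}
The two duals of $X$ come with evaluations $X^*X\to\one$ and $X\,{}^*X\to\one$, and with coevaluations $\one\to XX^*$ and $\one\to{}^*X\,X$. We denote these by $\ev$ and $\coev$, and put ${}^\#X={}^{**}X$.

Let $(H,m,u,\Delta,\epsilon,S)$ be a Hopf algebra in $\Bc$, with $S$ invertible. The category $\Cc$ of left modules $(V,\rho_V)$ is rigid, and its duals, evaluations and coevaluations are those of $\Bc$; see \cite[Section 2.2]{BV}. The actions on $VW$ and $V^*$ are given by
\begin{align}
\rho_{VW}&=(\rho_V\ot\rho_W)(1\ot\tau_{H,V}\ot1)(\Delta\ot1\ot1),\label{tensor}\\
\ev(\rho_{V^*}\ot1)&=\ev\big(1\ot\rho_V(S\ot1)\big)(\tau_{H,V^*}\ot1).\label{dual}
\end{align}

We regard $H$ as a module via $m$, and write $\ul X$ for an object $X$ with the trivial action $\epsilon\ot1$. Trivial modules are closed under products and duals. The module $H\ul X$ is free: a map $k:H\ul X\to V$ is linear if and only if $k=\rho_V(1\ot k(u\ot1))$. For $Y\in\Bc$ and $V\in\Cc$, the maps
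\begin{equation}\label{four}
\epsilon:H\to\one,\qquad \Delta:H\to H^2,\qquad \tau_{H,Y}:H\ul Y\to\ul YH,\qquad \rho_V:H\ul V\to V
\end{equation}
are linear. So is
\begin{equation}\label{beta}
\beta_V=\rho_{HV}(1\ot u\ot1)=(1\ot\rho_V)(\Delta\ot1):H\ul V\to HV,
\end{equation}
which has the inverse $(1\ot\rho_V(S\ot1))(\Delta\ot1)$.

\subsection{The categories $\HH(\Cc)$ and $\HH(\Bc)$}
Let $\Dc$ be $\Bc$ or $\Cc$. An object of $\HH(\Dc)$ is an $M\in\Dc$ with isomorphisms $t_V:MV\to{}^\#VM$ in $\Dc$, natural in $V\in\Dc$, such that
\begin{equation}\label{hex}
t_{VW}=(1\ot t_W)(t_V\ot1).
\end{equation}
Morphisms are the morphisms of $\Dc$ that commute with $t$. The canonical automorphism is
\begin{equation}\label{sigma}
\varsigma_M=(1\ot\ev)(t_{M^{**}}^{-1}\ot1)(1\ot\coev):\ M\to MMM^*\to MM^{**}M^*\to M.
\end{equation}
The category $\Bc$ acts on $\HH(\Bc)$: the object $Z\cdot M$ is $ZM$ with the structure $(\tau_{Z,{}^\#Y}\ot1)(1\ot t_Y)$, $Y\in\Bc$. The braided module structure is
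$$E_{Z,M}=\varsigma_{Z\cdot M}(1\ot\varsigma_M)^{-1}.$$

\subsection{Anti-Yetter-Drinfeld modules}
The algebra ${}^*H$ has unit ${}^*\epsilon$ and product $m'={}^*(\btau_{H,H}\Delta)$, that is,
\begin{equation}\label{product}
\ev(1\ot m')=\ev(1\ot\ev\ot1)(\btau_{H,H}\Delta\ot1\ot1).
\end{equation}
For $M\in\HH(\Bc)$ we put
$$N={}^*H\cdot M,\qquad \pi=\ev\ot1:HN\to M.$$
A map $k:X\to N$ is specified by giving $\pi(1\ot k):HX\to M$. If $\rho$ is an action of $H$ on $M$, we can therefore define $\lambda_0,\lambda_1:HN\to N$ by
\begin{align}
\pi(1\ot\lambda_0)&=\rho(1\ot\pi)(1\ot m(S\ot1)\ot1)(\Delta\ot1\ot1)(\tau_{H,H}\ot1),\label{l0}\\
\pi(1\ot\lambda_1)&=\pi(m\ot1).\label{l1}
\end{align}

\begin{definition}[{\cite[Definitions 4.22 and 4.23]{Sh}}]
An object of $\aYD^H_{\HH(\Bc)}$ is an $M\in\HH(\Bc)$ with actions $\rho:H\cdot M\to M$ and $a:{}^*H\cdot M\to M$, both morphisms of $\HH(\Bc)$, such that
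\begin{equation}\label{ayd}
\rho(1\ot a)=a\,\lambda_1E_{H,N}(1\ot\lambda_0)(\Delta\ot1).
\end{equation}
Morphisms are the morphisms of $\HH(\Bc)$ that commute with both actions. One sets
$$\varsigma^H_M=a(1\ot\rho)(\coev\ot1)\varsigma_M.$$
\end{definition}

\begin{remark}
In \cite{Sh} these structures are drawn as string diagrams. We have obtained the formulas by following the construction that produces the diagrams. Namely, $\beta_H$ identifies $N$ with the module coinduced from $M$ along $\Delta$, and $\lambda_0,\lambda_1$ are its two actions \cite[Corollary 4.14]{Sh}. Twisting the second by $E$, exchanging the two and restricting along $\Delta$ gives the action $\lambda_1E_{H,N}(1\ot\lambda_0)(\Delta\ot1)$ of \cite[Lemma 4.18]{Sh}. Condition \eqref{ayd} says that $a$ is linear for this action. In vector spaces it is the usual $h\,a(\varphi)=a\big(h^2\varphi(S(h^3)-h^1)\big)$.
\end{remark}

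\section{Rotations}\label{sec:rot}

\subsection{Anti-center structures as rotations}

\begin{definition}
Let $\Dc$ be $\Bc$ or $\Cc$, and let $M\in\Bc$. A \emph{$\Dc$-rotation} on $M$ is a family of maps
$$r_V:\Hom(XV,M)\to\Hom(VX,M),\qquad X\in\Bc,\ V\in\Dc,$$
such that
\begin{enumerate}
\item[(R1)] $r_V(f(x\ot v))=r_{V'}(f)(v\ot x)$ for all $x$ in $\Bc$ and $v:V\to V'$ in $\Dc$;
\item[(R2)] $r_\one$ is the identity and $r_{VW}=r_Vr_W$.
\end{enumerate}
A map $\phi:M\to M'$ \emph{commutes} with rotations on $M$ and $M'$ if $r_V(\phi f)=\phi\,r_V(f)$ for all $V$ and $f$.
\end{definition}

Note that $f$ is an arbitrary map in $\Bc$, even when $\Dc=\Cc$. We call $V\in\Cc$ \emph{good}, for a $\Cc$-rotation $r$ on a module $M$, if $r_V(f)$ is linear whenever $W\in\Cc$ and $f:WV\to M$ is linear.

\begin{lemma}\label{yoneda}
The formula
\begin{equation}\label{rt}
r_V:\ \Hom(XV,M)\cong\Hom(X,MV^*)\xrightarrow{\ t_{V^*}\ }\Hom(X,{}^*VM)\cong\Hom(VX,M)
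\end{equation}
is a bijection between $\Dc$-rotations on $M$ and families of isomorphisms $t_V:MV\to{}^\#VM$ in $\Bc$ that are natural in $V\in\Dc$ and satisfy \eqref{hex}. Moreover:
\begin{enumerate}
\item[(a)] a map commutes with $t$ if and only if it commutes with $r$;
\item[(b)] if $\Dc=\Cc$ and $M\in\Cc$, then $t_{V^*}$ is linear if and only if $V$ is good;
\item[(c)] if $(M,t)\in\HH(\Dc)$, then $\varsigma_M=r_M(1_M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Yoneda lemma, \eqref{rt} matches families $r$ satisfying (R1) with natural families of morphisms $t$, and (a) holds. The maps $r_{VW}$ and $r_Vr_W$ correspond to $t_{W^*V^*}$ and $(1\ot t_{V^*})(t_{W^*}\ot1)$. So (R2) amounts to \eqref{hex} together with $t_\one=1$, and the latter follows from \eqref{hex} when $t_\one$ is invertible.

To finish the bijection we show that every rotation is invertible. For $g:VX\to M$ put $s(g)=r_{{}^*V}(g\ot\ev)(\coev\ot1_{XV})$. Since $\ev$ and $\coev$ lie in $\Dc$, (R1) and (R2) give
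\begin{align*}
r_V(s(g))&=r_{V\,{}^*V}(g\ot\ev)(1_V\ot\coev\ot1_X)=g(\ev\ot1_{VX})(1_V\ot\coev\ot1_X)=g,\\
s(r_V(f))&=r_{{}^*V\,V}\big(f(1_X\ot\ev\ot1_V)\big)(\coev\ot1_{XV})=f(1_X\ot\ev\ot1_V)(1_{XV}\ot\coev)=f.
\end{align*}

For (b), the two adjunctions in \eqref{rt} preserve and reflect linearity when $X$ is a module. So $V$ is good exactly when composition with $t_{V^*}$ preserves linear maps, that is, when $t_{V^*}$ is linear.

For (c), naturality of $t$ along $\ev:M^{**}M^*\to\one$ and \eqref{hex} give $(\ev\ot1)(1\ot t_{M^*})(t_{M^{**}}\ot1)=1\ot\ev$. Thus \eqref{sigma} equals $(\ev\ot1)(1\ot t_{M^*})(1\ot\coev)$, which is $r_M(1_M)$.
\end{proof}

From now on $r$ denotes a $\Bc$-rotation, always the one on the target of the map to which it is applied. We write $R$ for $\Cc$-rotations.

\begin{lemma}\label{action}
Let $M\in\HH(\Bc)$, $Z\in\Bc$ and $g:XY\to M$. The rotation on $Z\cdot M$ satisfies
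$$r_Y(1_Z\ot g)=(1_Z\ot r_Y(g))(\btau_{Y,Z}\ot1),\qquad E_{Z,M}=r_Z(\btau_{M,Z}).$$
\end{lemma}

\begin{proof}
The first formula follows from the definition of $Z\cdot M$, since $(\ev\ot1)(1\ot\tau_{Z,{}^*Y})=(1\ot\ev)(\btau_{Y,Z}\ot1)$. For $g=1_M$ it reads $r_M(1_{ZM})=(1\ot\varsigma_M)\btau_{M,Z}=\btau_{M,Z}(\varsigma_M\ot1)$. Hence $\varsigma_{Z\cdot M}=r_Zr_M(1_{ZM})=r_Z(\btau_{M,Z})(1\ot\varsigma_M)$.
\end{proof}

\subsection{Maps into ${}^*H\cdot M$}
For any $M\in\Bc$ and $g:XH\to M$, define $\br g:X\to N={}^*HM$ by
$$\pi(1\ot\br g)=g\,\tau_{H,X}.$$
This is a bijection $\Hom(XH,M)\cong\Hom(X,N)$, natural in $X$ and $M$. Its inverse is $k\mapsto\bpi(k\ot1)$, where
$$\bpi=\pi\,\btau_{N,H}:NH\to M.$$
By the Yoneda lemma, the formula $b(g)=a\br g$ identifies maps $a:N\to M$ with families $b:\Hom(XH,M)\to\Hom(X,M)$ natural in $X$.

\begin{lemma}\label{contra}
Let $M\in\HH(\Bc)$. Then $a$ is a ${}^*H$-action on $M$ in $\HH(\Bc)$ if and only if
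\begin{enumerate}
\item[(B1)] $b(f\ot\epsilon)=f$ for $f:X\to M$;
\item[(B2)] $b(b(k))=b(k(1\ot\Delta))$ for $k:XH^2\to M$;
\item[(B3)] $r_Y(b(g))=b\big(r_Y(g(1\ot\tau_{H,Y}))\big)$ for $g:XYH\to M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{three}
({}^*\epsilon\ot1)f=\br{f\ot\epsilon},\quad
(m'\ot1)\br{\br k}=\br{k(1\ot\Delta)},\quad
r_Y\br g=\br{r_Y(g(1\ot\tau_{H,Y}))}.
\end{equation}
Granting this, and noting that $b(b(k))=a(1\ot a)\br{\br k}$, the three conditions say in turn that $a$ is unital, is associative, and commutes with the rotations.

To check \eqref{three}, apply $\pi(1\ot-)$ to both sides. The first identity is then clear. For the second,
$$\pi(1\ot\ev\ot1_N)(1_{H^2}\ot\br{\br k})=k\,\tau_{H,XH}(1\ot\tau_{H,X})=k\,\tau_{H^2,X}(\tau_{H,H}\ot1).$$
By \eqref{product} we must precompose this with $\btau_{H,H}\Delta\ot1$, and the result is $k(1\ot\Delta)\tau_{H,X}$. For the third, $\pi:H\cdot N\to M$ is a morphism of $\HH(\Bc)$, so Lemma \ref{action} and (R1) give
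$$\pi(1\ot r_Y\br g)=r_Y(g\,\tau_{H,XY})(\tau_{H,Y}\ot1)=r_Y\big(g(1\ot\tau_{H,Y})\big)\tau_{H,YX}.\qedhere$$
\end{proof}

\begin{lemma}\label{lambdas}
Let $M\in\HH(\Bc)$, and let $\rho$ be an action of $H$ on the underlying object of $M$.
\begin{enumerate}
\item[(a)] The map $\lambda_0$ makes $N$ a module, $\bpi:NH\to M$ is linear, and $\br f:W\to N$ is linear for every linear $f:WH\to M$.
\item[(b)] $\lambda_1E_{H,N}=\br{r_H(\bpi(1\ot m))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi=\bpi\,\tau_{H,N}$, naturality of the braiding gives, for any $\psi:H^2\to H$,
\begin{equation}\label{slide}
\pi(\psi\ot1)(1\ot\btau_{N,H})=\bpi(1\ot\psi)(\tau_{H,N}\ot1).
\end{equation}

(a) Precompose \eqref{l0} with $\btau_{HN,H}=(\btau_{H,H}\ot1)(1\ot\btau_{N,H})$, and use \eqref{slide} with $\psi=m(S\ot1)$. This gives
$$\bpi(\lambda_0\ot1)=\rho\big(1\ot\bpi(1\ot\psi)(\tau_{H,N}\ot1)\big)(\Delta\ot1\ot1).$$
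By \eqref{tensor} and \eqref{dual}, the same equation holds with $(MH^*,\rho_{MH^*},1\ot\ev)$ in place of $(N,\lambda_0,\bpi)$. Both $(N,\bpi)$ and $(MH^*,1\ot\ev)$ represent the functor $X\mapsto\Hom(XH,M)$, so the canonical isomorphism $N\cong MH^*$ carries $\lambda_0$ to $\rho_{MH^*}$. The assertions now follow from the adjunction between $-\ot H$ and $-\ot H^*$ in $\Cc$.

(b) By \eqref{l1} and \eqref{slide},
$$\pi(1\ot\lambda_1\btau_{N,H})=\bpi(1\ot m)(\tau_{H,N}\ot1)=\bpi(1\ot m\btau_{H,H})\tau_{H,NH},$$
so $\lambda_1\btau_{N,H}=\br{\bpi(1\ot m\btau_{H,H})}$. The map $\lambda_1$ has the form $\ell\ot1_M$ with $\ell:H\,{}^*H\to{}^*H$, so it is a morphism of $\HH(\Bc)$. Hence $\lambda_1E_{H,N}=r_H(\lambda_1\btau_{N,H})$ by Lemma \ref{action}, and the last identity of \eqref{three} finishes the proof.
\end{proof}

\section{The localization theorem}\label{sec:loc}

\subsection{Extending a rotation from $\Bc$ to $\Cc$}

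\begin{proposition}\label{extend}
Let $M\in\Bc$. The $\Cc$-rotations $R$ on $M$ are in bijection with the pairs $(r,a)$, where $r$ is a $\Bc$-rotation on $M$ and $a$ is a ${}^*H$-action on $(M,r)$ in $\HH(\Bc)$. With $b(g)=a\br g$, the bijection and its inverse are
\begin{gather}
r_Y=R_{\ul Y},\qquad b(g)=R_H(g)(u\ot1),\label{down}\\
R_V(f)=b\big(r_V(f(1\ot\rho_V))\big).\label{up}
\end{gather}
\end{proposition}

\begin{proof}
Given $R$, define $r$ and $b$ by \eqref{down}. Then $r$ is a $\Bc$-rotation and $b$ is natural. Applying (R1) to the four linear maps \eqref{four}, and using (R2), we get
\begin{align*}
b(f\ot\epsilon)&=R_\one(f)(\epsilon u\ot1)=f,\\
b(k(1\ot\Delta))&=R_{H^2}(k)(\Delta u\ot1)=R_HR_H(k)(u\ot u\ot1)=b(b(k)),\\
b\big(r_Y(g(1\ot\tau_{H,Y}))\big)&=R_{H\ul Y}\big(g(1\ot\tau_{H,Y})\big)(u\ot1)=R_{\ul YH}(g)(1\ot u\ot1)=r_Y(b(g)),\\
b\big(r_V(f(1\ot\rho_V))\big)&=R_{H\ul V}\big(f(1\ot\rho_V)\big)(u\ot1)=R_V(f)\big(\rho_V(u\ot1)\ot1\big)=R_V(f).
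\end{align*}
These are (B1)--(B3) and \eqref{up}. By Lemma \ref{contra}, $a$ is an action in $\HH(\Bc)$.

Conversely, given $r$ and $b$ satisfying (B1)--(B3), define $R$ by \eqref{up}. It inherits (R1) from the naturality of $r$ and $b$. It satisfies \eqref{down}, because
$$R_{\ul Y}(f)=b(r_Y(f)\ot\epsilon)=r_Y(f),\qquad R_H(g)(u\ot1)=b\big(r_\one(g(1\ot m(1\ot u)))\big)=b(g).$$
In particular $R_\one$ is the identity. Finally let $f:XVW\to M$, and put
$$g=r_W(f(1\ot\rho_W)):WXVH\to M,\qquad \theta=(\rho_V\ot\rho_W)(1\ot\tau_{H,V}\ot1),$$
so that $\rho_{VW}=\theta(\Delta\ot1)$. Then
\begin{align*}
R_VR_W(f)&=b\,r_V\,b\big(g(1_{WX}\ot\rho_V\ot1_H)\big)&&\text{by naturality of $b$}\\
&=b\,b\,r_V\big(g(1_{WX}\ot\rho_V\ot1_H)(1_{WXH}\ot\tau_{H,V})\big)&&\text{by (B3)}\\
&=b\,b\,r_{VW}\big(f(1_X\ot\theta)\big)&&\text{by (R1), (R2)}\\
&=b\,r_{VW}\big(f(1_X\ot\theta(\Delta\ot1))\big)=R_{VW}(f)&&\text{by (B2), (R1).}\qedhere
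\end{align*}
\end{proof}

\subsection{The compatibility condition}

\begin{proposition}\label{linear}
Let $(M,\rho)\in\Cc$, and let $R$ be a $\Cc$-rotation on $M$ with corresponding pair $(r,a)$.
\begin{enumerate}
\item[(a)] All modules are good if and only if $H$ and all trivial modules are good.
\item[(b)] All trivial modules are good if and only if $\rho:H\cdot M\to M$ is a morphism of $\HH(\Bc)$.
\item[(c)] The module $H$ is good if and only if \eqref{ayd} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose that $H$ and the trivial modules are good. By (R2), so is $H\ul V$ for any $V\in\Cc$. If $f:WV\to M$ is linear, then so is
$$R_V(f)(\rho_V\ot1)=R_{H\ul V}(f(1\ot\rho_V)).$$
Since $\rho_V\ot1$ is linear and has a section in $\Bc$, the map $R_V(f)$ is linear.

(b) By Lemma \ref{yoneda}(b), the trivial modules are good if and only if every $t_{\ul Y}$ is linear, that is,
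$$t_{\ul Y}(\rho\ot1)=(1\ot\rho)(\tau_{H,{}^\#Y}\ot1)(1\ot t_{\ul Y}).$$
By the definition of $H\cdot M$, this says that $\rho$ is a morphism of $\HH(\Bc)$.

(c) Give $N$ the action $\lambda_0$, and put $e=R_H(\bpi):HN\to M$. Any $f:WH\to M$ equals $\bpi(\br f\ot1)$, so $R_H(f)=e(1\ot\br f)$. By Lemma \ref{lambdas}(a), $H$ is therefore good if and only if $e$ is linear. As $\beta_N:H\ul N\to HN$ is a linear isomorphism from a free module and $\beta_N(u\ot1)=u\ot1$, this happens if and only if
$$\rho(1\ot e(u\ot1))=e\,\beta_N.$$
Now $e(u\ot1)=a\br\bpi=a$ by \eqref{down}, and $e=a\,\lambda_1E_{H,N}$ by \eqref{up} and Lemma \ref{lambdas}(b). Since $\beta_N=(1\ot\lambda_0)(\Delta\ot1)$, the displayed equation is exactly \eqref{ayd}.
\end{proof}

\subsection{The isomorphism and stability}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{yoneda}, an object of $\HH(\Cc)$ is a module $(M,\rho)$ with a $\Cc$-rotation $R$ for which all modules are good. By Propositions \ref{extend} and \ref{linear}, this is the same as an object $(M,r,\rho,a)$ of $\aYD^H_{\HH(\Bc)}$. Formulas \eqref{down} and \eqref{up}, with $\br{\phi g}=(1\ot\phi)\br g$, show that a linear map $\phi$ commutes with $R$ if and only if it commutes with $r$ and $a$. We thus have an isomorphism of categories that is the identity on underlying modules and maps.

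It remains to compare the automorphisms. Write $\varsigma_M=r_M(1_M)$ for that of $\HH(\Bc)$; that of $\HH(\Cc)$ is $R_M(1_M)$. Since $\rho$ is a morphism of $\HH(\Bc)$, Lemma \ref{action} gives $r_M(\rho)=\rho(1\ot\varsigma_M)\btau_{M,H}$. By \eqref{up},
$$R_M(1_M)=a\br{\rho(1\ot\varsigma_M)\btau_{M,H}}=a(1\ot\rho)(\coev\ot1)\varsigma_M=\varsigma^H_M.\qedhere$$
\end{proof}

In particular, $\mathit{HC}(\Cc)$ is isomorphic to the full subcategory of $\aYD^H_{\HH(\Bc)}$ on which $\varsigma^H=1$.

\section{An example: Taft Hopf algebras}\label{sec:taft}

As a check on the crossings in \eqref{l0}--\eqref{ayd}, we recover a relation computed in \cite{Sh}. Let $\xi$ be a primitive $p$th root of unity in a field $k$. Let $\Bc$ be the category of finite dimensional $\mathbb Z/p$-graded vector spaces, with braiding $\xi^{ij}$ times the flip in degrees $(i,j)$. Let $H=k[x]/x^p$ with $x$ primitive of degree $1$, so that $\Cc$ is the category of modules over a Taft algebra. On the summand $\Bc_\mu$ of $\HH(\Bc)$ considered in \cite[Section 5]{Sh}, $E$ acts in degrees $(j,i)$ by $\xi^{-2ij-j^2-\mu j}$.

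Let $z\in{}^*H$ be dual to $x$, and let $w\in M$ have degree $i$. Then $E_{H,N}$ multiplies $x\ot z\ot w$ by $\xi^{-2i+1-\mu}$, while
$$\lambda_1(x\ot z\ot w)=1\ot w,\qquad \lambda_0(x\ot z\ot w)=\xi\,z\ot xw-1\ot w.$$
So \eqref{ayd} gives $(xz-\xi zx)w=(\xi^{-2i+1-\mu}-1)w$, which is the relation of \cite[Proposition 5.5]{Sh}.

\end{document}
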